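\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\textsc{A Computer-Free Proof of the Unirationality of Hurwitz Spaces
of $6$-Gonal Curves of Small Genus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
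We give a short proof of Gei\ss' theorem that the Hurwitz space of $6$-gonal
curves of genus $g$ is unirational for $5\leq g\leq 28$ and
$g=30,31,33,35,36,40,45$. It uses one liaison step in $\PP^1\times\PP^2$ and no
machine computation. Dominance is checked on a union of nine rational curves,
which comes from the Geiser involution of a del Pezzo surface of degree two.

\medskip\noindent
Mathematics Subject Classification: 14H10, 14M20, 14M06, 14J26

\noindent
Keywords and Phrases: Unirationality, Hurwitz space, liaison, Geiser involution.
\end{abstract}

\section{Introduction}

A basic question about a moduli space of curves is whether its general member
can be written down in terms of free parameters. We consider this question for
the Hurwitz space
\[
\HH(d,2g+2d-2)
\]
of simply branched covers $C\to\PP^1$ of degree $d$, with $C$ smooth and
connected of genus $g$. For $d\leq5$, and for a few small genera in degrees $6$
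and $7$, unirationality goes back to Segre \cite{Segre} and to Arbarello and
Cornalba \cite{AC}; see \cite[\S1]{ST} for a survey. The purpose of this note is
to reprove the following theorem of Gei\ss\ \cite{Geiss}.

\begin{theorem}\label{main}
Let the ground field be algebraically closed of characteristic zero. If
\begin{equation}\label{genera}
5\leq g\leq 28\quad\text{or}\quad g\in\{30,31,33,35,36,40,45\},
\end{equation}
then $\HH(6,2g+10)$ is unirational.
\end{theorem}

Gei\ss\ links a $6$-gonal curve in $\PP^1\times\PP^2$ to a trigonal curve, and
links the latter to the union of a rational curve and some lines. For each genus
he then computes a random example over a finite field with \textit{Macaulay2}.
On it he checks smoothness, irreducibility, simple branching, maximal rank and a
Brill--Noether condition. His thesis \cite{Thesis} adds the genera $29$, $34$ and
$39$, which we do not treat. Its proofs are computer-aided as well, as is the
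later application of the method in \cite{KT}.

We keep the first link, which is Gei\ss' idea. The second is not needed, because
a trigonal curve with a line bundle is given by a $3\times3$ matrix on a ruled
surface. The main simplification is the choice of the example. Take a pencil of
plane cubics with seven fixed base points, and let the eighth move along a
rational curve. The ninth follows by the Geiser involution, so the base points
trace out a complete intersection of nine sections of
$\PP^1\times\PP^2\to\PP^1$. We split them into six and three, with one moving
point in each group. On these reducible curves the necessary cohomology groups
can be read off from degrees of line bundles on $\PP^1$. All that depends on $g$
is a solution of one linear equation and two linear inequalities in small
integers.

The tools are standard. The matrix description of line bundles on triple covers
is that of Bhargava \cite{Bhargava} and Wood \cite{Wood}; it is applied to curves
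on ruled surfaces in \cite{LV}. Counting moduli at a reducible nodal curve is a
familiar method, see for instance Sernesi \cite{Sernesi}. The smoothing of trees
of free rational curves is due to Koll\'ar, Miyaoka and Mori, see
\cite[II.7]{Kollar}. No result of \cite{Geiss} or \cite{Thesis} is used.

\section{Preliminaries}

We write $k$ for the ground field, $\PP=\PP^1\times\PP^2$ and
$\HH_g=\HH(6,2g+10)$. The tangent bundle of $\PP^2$ and its pullbacks are denoted
by $\TT$. We identify covers by isomorphisms over $\PP^1$; the variant modulo
automorphisms of $\PP^1$ is dominated by this one. The coarse moduli space
$\HH_g$ is irreducible, and the branch divisor defines a morphism
$\HH_g\to|\OO_{\PP^1}(2g+10)|$ with finite fibers \cite{Fulton}.

An \emph{$r$-section over} a variety $Y$ is a closed subscheme of $Y\times\PP^2$
which is finite and flat of degree $r$ over $Y$. If $Y$ is not mentioned, then
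$Y=\PP^1$. A \emph{family} $(C_b)_{b\in B}$ of $r$-sections is an $r$-section
over $\PP^1\times B$. For such a family and an integer $a$, cohomology and base
change \cite[III.12]{Hartshorne} gives:
\begin{equation}\label{basechange}
\parbox{0.82\textwidth}{The set of $b$ with $H^1(\II_{C_b}(a,3))=0$ is open, and
over it the spaces $H^0(\II_{C_b}(a,3))$ form a vector bundle.}
\end{equation}

For $r$-sections, liaison is linear algebra.

\begin{proposition}[Liaison in families]\label{liaison}
Let $X\subset\PP\times B$ be defined by two forms of bidegree $(a,3)$, and assume
that $X$ is finite over $Y=\PP^1\times B$. Then $X$ is a $9$-section over $Y$. If
$C\subset X$ is an $r$-section over $Y$, then the annihilator of $\II_{C/X}$
defines a $(9-r)$-section $C'\subset X$, the \emph{link} of $C$. Its formation
commutes with base change, and the link of $C'$ is $C$.
\end{proposition}

\begin{proof}
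The fibers of $X\to Y$ are complete intersections of two plane cubics, so $X$ is
flat of degree $9$ with Gorenstein fibers. Hence, locally on $Y$, the direct image
of $\OO_X$ has a linear form $\lambda$ such that the pairing
$(u,v)\mapsto\lambda(uv)$ is perfect. The ideal $\JJ$ of $C$ is a subbundle of
rank $9-r$. Since it is an ideal, its annihilator is the orthogonal complement
$\JJ^\perp$. This is a subbundle of rank $r$, it commutes with base change, and
$\JJ^{\perp\perp}=\JJ$.
\end{proof}

Next we show that smoothness, simple branching and dominance all follow from a
single vanishing on a reducible curve.

\begin{proposition}\label{smoothing}
Let $C_0\subset\PP$ be a connected union of six sections of $\PP\to\PP^1$ whose
singularities are $g+5$ nodes lying over distinct points of $\PP^1$. Assume that
$H^1(C_0,\TT)=0$. Then $C_0$ belongs to a family of $6$-sections over an
irreducible variety $B$ whose general member defines a point of $\HH_g$, and the
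map $B\dashrightarrow\HH_g$ is dominant.
\end{proposition}

\begin{proof}
Let $\NN$ be the normal bundle of $C_0$ in $\PP$. The natural map
$\TT|_{C_0}\to\NN$ is an isomorphism away from the nodes, hence injective. At a
node choose local coordinates $t,x,y$, with $t$ a coordinate on $\PP^1$, in which
$C_0$ is given by $y=x^2-t^2=0$. A local section of $\NN$ is a first order
deformation
\begin{equation}\label{firstorder}
y=\eps\alpha,\qquad x^2-t^2=\eps\bigl(\beta(t)+\gamma(t)x\bigr).
\end{equation}
It lies in the image of $\TT=\langle\partial_x,\partial_y\rangle$ if and only if
$t^2$ divides $\beta$. Thus the classes of the functions $\beta$ give an exact
sequence
\[
0\to\TT|_{C_0}\to\NN\to\bigoplus_{\text{nodes}}k[t]/(t^2)\to0 .
\]
Consequently $H^1(\NN)=0$, and $H^0(\NN)\to\bigoplus k[t]/(t^2)$ is surjective.
In particular the Hilbert scheme of $\PP$ is smooth at $C_0$. Let $B$ be a smooth
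irreducible open neighborhood of $C_0$ in it consisting of connected $6$-sections.

The discriminant $\Delta$ of $C_0\to\PP^1$ is twice the image of the nodes. So the
discriminant defines a morphism $\delta\colon B\to|\OO_{\PP^1}(2g+10)|$, and the
tangent space of the target at $\Delta$ is
$H^0(\OO_\Delta(\Delta))\cong\bigoplus k[t]/(t^2)$. Up to a unit, the discriminant
of (\ref{firstorder}) is $t^2+\eps\beta(t)$. The differential of $\delta$ at $C_0$
is therefore the surjection found above, and $\delta$ is dominant.

It follows that the general $C_b$ has reduced discriminant. Hence it is smooth and
simply branched, and it has genus $g$ by the Riemann--Hurwitz formula. Finally,
$B\dashrightarrow\HH_g$ is dominant because $\delta$ is dominant and $\HH_g$ is
irreducible and quasi-finite over $|\OO_{\PP^1}(2g+10)|$.
\end{proof}

\section{Liaison construction}\label{construction}

We begin by parametrizing $3$-sections. Fix vector bundles $\EE,\FF_0,\FF_1$ of
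ranks $2,3,3$ on $\PP^1$, and let $\rho\colon\Sigma\to\PP^1$ be the ruled surface
associated with $\EE$. In the vector space
\[
\Hom\bigl(\rho^*\FF_1\otimes\OO_\Sigma(-1),\,\rho^*\FF_0\bigr)\oplus
H^0(\FF_0)^{\oplus3}
\]
let $W$ be the set of all $w=(M,s_0,s_1,s_2)$ satisfying the following two open
conditions.
\begin{itemize}
\item The matrix $M$ has rank at least $2$ everywhere, and the divisor
$D_w=\{\det M=0\}$ contains no fiber of $\rho$. Then $D_w$ is finite and flat of
degree $3$ over $\PP^1$, and $\coker M$ is a line bundle on $D_w$.
\item The images of $s_0,s_1,s_2$ generate $\coker M$, and together with $\rho$
they define a closed embedding $D_w\to\PP$.
\end{itemize}
We obtain a family of $3$-sections $(D_w)_{w\in W}$ over an open subset of an
affine space.

\begin{proposition}\label{trigonal}
Let $(C'_b)_{b\in B}$ be a family of $3$-sections with $B$ irreducible, such that
the fibers of $C'\to\PP^1\times B$ are Gorenstein. Then $\EE,\FF_0,\FF_1$ can be
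chosen so that $C'_b$ is one of the curves $D_w$ for all $b$ in a dense open
subset of $B$.
\end{proposition}

\begin{proof}
By Miranda and Casnati--Ekedahl \cite{Miranda,CE}, see also
\cite[Theorem~3.1]{BV}, a flat triple cover of a variety $Y$ with Gorenstein fibers
embeds over $Y$ as a Cartier divisor in the projectivization of a rank $2$ bundle
on $Y$. Apply this to $C'$ over $Y=\PP^1\times B$. Call the bundle $\EE$ and its
projectivization $\rho\colon\Sigma\to Y$. Put $\LL=\OO_{C'}(0,1)$ and
$\FF_0=\rho_*\LL$, a bundle of rank $3$.

The map $\rho^*\FF_0\to\LL$ is surjective, and on every fiber of $\rho$ it is
bijective on global sections. On every fiber its kernel is thus a rank $3$ bundle
with $H^0=H^1=0$, that is, $\OO(-1)^{\oplus3}$. So there are a rank $3$ bundle
$\FF_1$ on $Y$ and an exact sequence
\[
0\to\rho^*\FF_1\otimes\OO_\Sigma(-1)\xrightarrow{\ M\ }\rho^*\FF_0\to\LL\to0 .
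\]
Since $\LL$ is a line bundle on $C'$, the rank of $M$ is at least $2$ everywhere
and $C'=\{\det M=0\}$. The coordinates of $\PP^2$ give three sections of $\FF_0$
which recover the embedding of $C'$ in $\PP\times B$. It remains to note that the
splitting types of $\EE,\FF_0,\FF_1$ on $\PP^1\times\{b\}$ are constant on a dense
open subset of $B$.
\end{proof}

Given $\EE,\FF_0,\FF_1$ and an integer $a$, we construct $6$-sections as follows.
\begin{enumerate}
\item Choose $w\in W$ with $H^1(\II_{D_w}(a,3))=0$.
\item Choose $f_1,f_2\in H^0(\II_{D_w}(a,3))$ such that $X=V(f_1,f_2)$ is finite
over $\PP^1$.
\item Let $C$ be the link of $D_w$ in $X$.
\end{enumerate}
Let $Z$ be the set of those $(w,f_1,f_2)$ for which $C$ is a smooth, connected,
simply branched cover of genus $g$. By (\ref{basechange}) and
Proposition~\ref{liaison}, $Z$ is open in a vector bundle over an open subset of
$W$, and $C$ defines a morphism
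\[
Z\longrightarrow\HH_g .
\]
If $Z$ is not empty, it is an irreducible rational variety.

\section{Proof of the dominance}

We need one example for each genus. It will be constructed in
Section~\ref{verification}.

\begin{theorem}\label{example}
For every $g$ in {\rm(\ref{genera})} there are an integer $a$ and a complete
intersection $X_0\subset\PP$ of two forms of bidegree $(a,3)$, finite over $\PP^1$,
which links a $6$-section $C_0$ to a $3$-section $C'_0$ such that
\begin{itemize}
\item[\rm(a)] $C_0$ satisfies the hypotheses of Proposition~\ref{smoothing};
\item[\rm(b)] the fibers of $C'_0\to\PP^1$ are Gorenstein;
\item[\rm(c)] $H^1(\II_{C_0}(a,3))=H^1(\II_{C'_0}(a,3))=0$.
\end{itemize}
\end{theorem}

Granting this, we prove the following statement, which implies Theorem~\ref{main}.

\begin{theorem}\label{dominance}
For every $g$ in {\rm(\ref{genera})} there is a choice of $\EE,\FF_0,\FF_1$ and $a$
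for which $Z\to\HH_g$ is dominant.
\end{theorem}

\begin{proof}
By (a), the curve $C_0$ lies in a family $(C_b)_{b\in B}$ with $B$ irreducible and
$B\dashrightarrow\HH_g$ dominant. We may replace $B$ by any open neighborhood of
the point $0$ corresponding to $C_0$.

By the first vanishing in (c) and by (\ref{basechange}), the two equations of $X_0$
extend to forms $f_{1,b},f_{2,b}\in H^0(\II_{C_b}(a,3))$ depending regularly on
$b$. After shrinking $B$, their zero scheme $X_b$ is finite over $\PP^1$ for all
$b$. By Proposition~\ref{liaison}, the links $C'_b$ of $C_b$ in $X_b$ form a family
of $3$-sections. By (b) and the second vanishing in (c), we can shrink $B$ further
so that every $C'_b$ has Gorenstein fibers over $\PP^1$ and satisfies
$H^1(\II_{C'_b}(a,3))=0$.

Choose $\EE,\FF_0,\FF_1$ as in Proposition~\ref{trigonal}. For general $b$ we have
$C'_b=D_w$ for some $w\in W$, and the link of $D_w$ in $X_b$ is $C_b$. Hence
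$(w,f_{1,b},f_{2,b})$ is a point of $Z$ with image $[C_b]$. These images are dense
in $\HH_g$.
\end{proof}

\section{Geometric verification}\label{verification}

We now prove Theorem~\ref{example}. Let $\sigma\colon S\to\PP^2$ be the blow-up of
seven general points $p_1,\dots,p_7$, with exceptional curves $E_1,\dots,E_7$, and
let $H$ be the pullback of a line. We use the following classical facts
\cite[\S8.7]{Dolgachev}. The divisor $-K_S=3H-\sum E_i$ is ample with $K_S^2=2$.
The space $V=H^0(-K_S)$ of cubics through the seven points has dimension $3$. It
defines a double cover $S\to\PP^2$ branched along a smooth quartic. The covering
involution $\iota$, the \emph{Geiser involution}, satisfies
$\iota^*E_i\sim-K_S-E_i$.

We need two vector bundles on $S$. The first is the rank $2$ bundle $\UU$ in
\[
0\to\UU\to V\otimes\OO_S\to\OO_S(-K_S)\to0 .
\]
Its fiber at $q$ is the pencil of anticanonical curves through $q$, whose base
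points are $q$ and $\iota(q)$. In particular $\iota^*\UU=\UU$.

For the second, put $E=E_1+\dots+E_5$. Let $\Gamma\subset S\times\PP^2$ be the union
of the graph of $\sigma$ and the surfaces $S\times\{p_i\}$ for $i\leq5$. Restriction
to these five surfaces shows that the direct image of $\OO_\Gamma$ on $S$ is an
extension of $\OO_S^{\oplus5}$ by $\OO_S(-E)$. So $\Gamma$ is a $6$-section over
$S$, and the direct image $\GG$ of $\TT|_\Gamma$ is an extension
\begin{equation}\label{G}
0\to\sigma^*\TT(-E)\to\GG\to\bigoplus_{i=1}^5\TT_{p_i}\otimes\OO_S\to0 .
\end{equation}

\subsection*{Nine sections from one rational curve}

\begin{proposition}\label{nine}
Let $a\geq2$, and let $\nu\colon\PP^1\to S$ be a morphism whose image lies in none
of the curves $E_i$, $\iota(E_i)$. Assume that
\begin{itemize}
\item[\rm(i)] the divisors $\nu^*E_i$ are reduced, and their degrees $m_i$ satisfy
\[
m_1+\dots+m_5=g+5,\qquad m_1,\dots,m_5\geq a-1,\qquad m_6,m_7\leq a+1;
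\]
\item[\rm(ii)] $\nu^*\UU\cong\OO(-a)^{\oplus2}$;
\item[\rm(iii)] $H^1(\nu^*\GG)=0$.
\end{itemize}
Then the conclusion of Theorem~\ref{example} holds for $g$.
\end{proposition}

\begin{proof}
Put $P_i=\PP^1\times\{p_i\}$. For $\mu\in\{\nu,\iota\nu\}$ and
$J\subset\{1,\dots,7\}$, let $C(\mu,J)\subset\PP$ be the union of the graph of
$\sigma\mu$ and the $P_i$ with $i\in J$. The $P_i$ are disjoint, and the graph
meets $P_i\cong\PP^1$ in the scheme $\mu^*E_i$. We set
\[
C_0=C(\nu,\{1,\dots,5\}),\qquad C'_0=C(\iota\nu,\{6,7\}).
\]

By (ii), a basis $f_1,f_2$ of $H^0(\nu^*\UU(a))\subset H^0(\OO_{\PP^1}(a))\otimes V$
consists of two forms of bidegree $(a,3)$ which span the pencil $\UU_{\nu(t)}$ for
every $t\in\PP^1$. So the fiber of $X_0=V(f_1,f_2)$ over $t$ is supported at
$p_1,\dots,p_7,\sigma\nu(t),\sigma\iota\nu(t)$, and $X_0$ is a $9$-section. These
nine points are distinct for general $t$, because the nonconstant map $\nu$ cannot
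factor through the fixed curve of $\iota$, which has genus $3$. The link of $C_0$
thus agrees with $C'_0$ over the generic point of $\PP^1$. Both are flat over
$\PP^1$, so they are equal.

(a) By (i) and the disjointness of the $E_i$, the curve $C_0$ is connected and its
singularities are $g+5$ nodes in distinct fibers. It is the pullback of $\Gamma$
along $\nu$, so $H^1(C_0,\TT)=H^1(\nu^*\GG)=0$.

(b) At most two of the three sections pass through any point of $C'_0$. The local
rings of the fibers are therefore $k$ or $k[x]/(x^2)$.

(c) We claim that
\begin{equation}\label{claim}
H^1\bigl(\II_{C(\mu,J)}(a,3)\bigr)=0\quad\text{if }\deg\mu^*E_i\leq a+1
\text{ for all }i\notin J.
\end{equation}
For $J=\{1,\dots,7\}$, restriction to the graph gives
\[
0\to\II_{C(\mu,J)}(a,3)\to\OO_{\PP^1}(a)\boxtimes\II_{\{p_1,\dots,p_7\}}(3)
\to\mu^*\OO_S(-K_S)\otimes\OO_{\PP^1}(a)\to0 .
\]
The middle term has $H^1=0$ by the K\"unneth formula, and its space of sections is
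$H^0(\OO_{\PP^1}(a))\otimes V$. So the group in (\ref{claim}) equals
$H^1(\mu^*\UU(a))$, which vanishes by (ii). The general case follows by descending
induction on $J$ from the sequences
\[
0\to\II_{C(\mu,J\cup\{i\})}(a,3)\to\II_{C(\mu,J)}(a,3)\to
\OO_{P_i}(a-\deg\mu^*E_i)\to0,\qquad i\notin J.
\]
Now (\ref{claim}) applies to $C_0$, since $m_6,m_7\leq a+1$. By (ii) we have
$\deg\nu^*(-K_S)=2a$, so $\deg(\iota\nu)^*E_i=2a-m_i\leq a+1$ for $i\leq5$. Hence
(\ref{claim}) applies to $C'_0$ as well.
\end{proof}

\subsection*{Conics on the del Pezzo surface}

We will obtain $\nu$ by smoothing a tree of $a$ curves of anticanonical degree $2$.
Write $(d;e_1,\dots,e_5;e_6,e_7)$ for the class $dH-\sum e_iE_i$. We use four types
of classes, each up to permutations of $e_1,\dots,e_5$ and of $e_6,e_7$:
\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{class}&e_1+\dots+e_5&e_6+e_7&\text{degrees of (\ref{two})}\\ \hline
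1&(2;1,1,1,1,0;0,0)&4&0&-1,\,-1\\
2&(2;1,1,1,0,0;1,0)&3&1&0,\,0\\
3&(3;1,1,1,1,0;2,1)&4&3&0,\,1\\
4&(4;2,1,1,1,1;2,2)&6&4&0,\,0
\end{array}
\]
Types $1$ and $2$ are pencils of conics through four of the points. Types $3$ and
$4$ become such pencils after a quadratic transformation centered at three points of
highest multiplicity. So each class is a base point free pencil whose general member
$R$ is a smooth rational curve with $R^2=0$ and $-K_S\cdot R=2$, transversal to all
$E_i$. In particular $T_S|_R\cong\OO(2)\oplus\OO$ is globally generated.

The class $-K_S-R$ is nonzero and has degree $0$ with respect to $-K_S$, so it is
not effective. Hence $\UU|_R$ has no sections. As its degree is $-2$, we get
\begin{equation}\label{UR}
\UU|_R\cong\OO(-1)^{\oplus2}.
\end{equation}

For each $j$, the bundle $\TT(-1)$ on $\PP^2$ has a section whose zero scheme is
$p_j$. This section makes $\OO_S(H+E_j)$ a subbundle of $\sigma^*\TT$, with quotient
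$\OO_S(2H-E_j)$. By (\ref{G}), the bundle $\GG$ is therefore an iterated extension of
trivial line bundles and of
\begin{equation}\label{two}
\OO_S(H+E_j-E),\qquad\OO_S(2H-E_j-E).
\end{equation}
Choose $j$ with $e_j=\lfloor d/2\rfloor$. The degrees of these two bundles on $R$
are listed in the last column above. We conclude:
\begin{equation}\label{GR}
\parbox{0.82\textwidth}{$H^1(\GG|_R)=0$ for all four types, and $\GG|_R$ is globally
generated for types $2$, $3$ and $4$.}
\end{equation}

\begin{proposition}\label{tree}
Let $n_1\in\{1,2\}$ and $n_2,n_3,n_4\geq0$. Put $a=n_1+n_2+n_3+n_4$ and
$s=n_2+3n_3+4n_4$, and assume that $g\geq5$ and
\begin{equation}\label{numerics}
4n_1+3n_2+4n_3+6n_4=g+5,\qquad 5a\leq g+10,\qquad s\leq2a+2 .
\end{equation}
Then $a\geq2$, and there is a morphism $\nu$ as in Proposition~\ref{nine}.
\end{proposition}

\begin{proof}
The equation gives $6a\geq10$, so $a\geq2$.

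\emph{The classes.} We choose $a$ classes one after the other, $n_i$ of them of type
$i$, beginning with type $1$. In every class, the entries within each of the blocks
$(e_1,\dots,e_5)$ and $(e_6,e_7)$ differ by at most one. At each step we put the
larger entries of a block where the running sum is smallest. Then the running sum
keeps the same property. In the total $(d;m_1,\dots,m_5;m_6,m_7)$, the two blocks add
up to $g+5\geq5(a-1)$ and to $s\leq2(a+1)$. So the $m_i$ satisfy the conditions
in (i). We may assume that the first class is $(2;1,1,1,1,0;0,0)$ and, if $n_1=2$,
that the second is $(2;1,1,1,0,1;0,0)$.

\emph{The tree.} Let $R_1$ be a general member of the first class, and let
$q_2,\dots,q_a$ be general points of $R_1$. For $j\geq2$ let $R_j$ be the member of
the $j$-th class through $q_j$. The class $R_j-R_1$ is nonzero and orthogonal to
$K_S$, so $R_j\cdot R_1>0$ by the Hodge index theorem. Hence $R_j$ is a general member
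of its pencil. Let $R_\bullet$ be the abstract nodal tree obtained by attaching each
$R_j$ to $R_1$ at $q_j$, with its natural map to $S$.

If a bundle $\FF$ on $R_\bullet$ is globally generated on $R_j$ for some $j\geq2$,
then $H^1(\FF|_{R_j}(-q_j))=0$. So removing $R_j$ from the tree does not change
$H^1(\FF)$. By (\ref{UR}) it follows that
\begin{equation}\label{vanishU}
H^1(R_\bullet,\UU^\vee\otimes\UU)=0 .
\end{equation}
We claim that also
\begin{equation}\label{vanishG}
H^1(R_\bullet,\GG)=0 .
\end{equation}
By (\ref{GR}) we may remove all components of types $2$, $3$ and $4$, and we are done
if $n_1=1$. Let $n_1=2$ and $q=q_2$. By (\ref{GR}) and the Mayer--Vietoris sequence we
must show that
\[
H^0(\GG|_{R_1})\oplus H^0(\GG|_{R_2})\longrightarrow
\GG_q=\TT_{\sigma(q)}\oplus\TT_{p_1}\oplus\dots\oplus\TT_{p_5}
\]
is surjective. Since $R_1$ is disjoint from $E_5$, the curve $R_1\times\{p_5\}$ is a
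connected component of $\Gamma|_{R_1}$. So the image contains the summand $\TT_{p_5}$.
In the same way $R_2$ provides $\TT_{p_4}$. The points $\sigma(q),p_1,p_2,p_3$ lie on
the smooth conic $\sigma(R_1)$ and thus form a projective frame. Hence global vector
fields on $\PP^2$, which give sections of $\GG$, take arbitrary values at these four
points. This proves (\ref{vanishG}).

\emph{The smoothing.} A map from a tree of rational curves to a smooth projective
variety is smoothable if the pullback of the tangent bundle is globally generated on
each component \cite[II.7.6]{Kollar}. That is, $R_\bullet\to S$ is the special member
of a flat family of maps, over a smooth curve, whose general member is a morphism
$\nu\colon\PP^1\to S$. No $R_j$ lies in $E_i$ or $\iota(E_i)$, and $E_i$ pulls back to
$m_i$ reduced smooth points of $R_\bullet$. These properties persist for $\nu$, which
gives (i). By semicontinuity, (\ref{vanishG}) gives (iii), and (\ref{vanishU}) shows
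that the degrees of the two summands of $\nu^*\UU$ differ by at most one. Their sum is
$-2a$, so (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Table~\ref{solutions} gives a solution of (\ref{numerics}) for every $g$ in
(\ref{genera}). Apply Propositions~\ref{tree} and~\ref{nine}.
\end{proof}

\begin{table}[ht]
\small
\[
\begin{array}{r|c|r|r||r|c|r|r||r|c|r|r}
g&(n_i)&a&s& g&(n_i)&a&s& g&(n_i)&a&s\\ \hline
5&(1,0,0,1)&2&4&   6&(2,1,0,0)&3&1&    7&(2,0,1,0)&3&3\\
8&(1,1,0,1)&3&5&   9&(2,0,0,1)&3&4&   10&(2,1,1,0)&4&4\\
11&(1,0,0,2)&3&8& 12&(2,1,0,1)&4&5&   13&(2,0,1,1)&4&7\\
14&(1,1,0,2)&4&9& 15&(2,0,0,2)&4&8&   16&(2,1,1,1)&5&8\\
17&(1,2,0,2)&5&10&18&(2,1,0,2)&5&9&   19&(2,0,1,2)&5&11\\
20&(1,3,0,2)&6&11&21&(2,0,0,3)&5&12&  22&(2,1,1,2)&6&12\\
23&(1,2,0,3)&6&14&24&(2,1,0,3)&6&13&  25&(2,2,1,2)&7&13\\
26&(1,3,0,3)&7&15&27&(2,2,0,3)&7&14&  28&(2,1,1,3)&7&16\\
35&(1,4,0,4)&9&20&30&(2,3,0,3)&8&15&  31&(2,2,1,3)&8&17\\
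  &         & &  &33&(2,2,0,4)&8&18&  40&(2,3,1,4)&10&22\\
  &         & &  &36&(2,3,0,4)&9&19&    &         &  &\\
  &         & &  &45&(2,4,0,5)&11&24&   &         &  &\\ \hline
\end{array}
\]
\caption{\label{solutions}Solutions $(n_1,n_2,n_3,n_4)$ of (\ref{numerics})}
\end{table}

\begin{remark}
For $g=45$ both inequalities in {\rm(\ref{numerics})} are equalities. The class of
$\nu$ is $(32;10,10,10,10,10;12,12)$, the two forms have bidegree $(11,3)$, and $C'_0$
has arithmetic genus $18$ and degree $34$ over $\PP^2$. These are the invariants of the
first link in \cite{Geiss}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} E.~Arbarello and M.~Cornalba,
\emph{Footnotes to a paper of Beniamino Segre},
Math. Ann. 256 (1981), 341--362.

\bibitem{Bhargava} M.~Bhargava,
\emph{Higher composition laws II: On cubic analogues of Gauss composition},
Ann. of Math. 159 (2004), 865--886.

\bibitem{BV} M.~Bolognesi and A.~Vistoli,
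\emph{Stacks of trigonal curves},
Trans. Amer. Math. Soc. 364 (2012), 3365--3393; arXiv:0903.0965.

\bibitem{CE} G.~Casnati and T.~Ekedahl,
\emph{Covers of algebraic varieties I. A general structure theorem, covers of degree
$3,4$ and Enriques surfaces},
J. Algebraic Geom. 5 (1996), 439--460.

\bibitem{Dolgachev} I.~Dolgachev,
\emph{Classical Algebraic Geometry: A Modern View},
Cambridge University Press, 2012.

\bibitem{Fulton} W.~Fulton,
\emph{Hurwitz schemes and irreducibility of moduli of algebraic curves},
Ann. of Math. 90 (1969), 542--575.

\bibitem{Geiss} F.~Gei\ss,
\emph{The unirationality of Hurwitz spaces of $6$-gonal curves of small genus},
Doc. Math. 17 (2012), 627--640; arXiv:1109.3603.

\bibitem{Thesis} F.~Gei\ss,
\emph{The unirationality of Hurwitz spaces of hexagonal curves of small genus},
PhD thesis, Universit\"at des Saarlandes, 2013.

\bibitem{Hartshorne} R.~Hartshorne,
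\emph{Algebraic Geometry}, Springer, 1977.

\bibitem{KT} H.~Keneshlou and F.~Tanturri,
\emph{The unirationality of the Hurwitz schemes $\mathcal H_{10,8}$ and
$\mathcal H_{13,7}$}, arXiv:1712.04899.

\bibitem{Kollar} J.~Koll\'ar,
\emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem{LV} H.~Larson and S.~Vemulapalli,
\emph{Brill--Noether theory of smooth curves in the plane and on Hirzebruch surfaces},
arXiv:2408.12678.

\bibitem{Miranda} R.~Miranda,
\emph{Triple covers in algebraic geometry},
Amer. J. Math. 107 (1985), 1123--1158.

\bibitem{ST} F.-O.~Schreyer and F.~Tanturri,
\emph{Matrix factorizations and curves in $\PP^4$}, arXiv:1611.03669.

\bibitem{Segre} B.~Segre,
\emph{Sui moduli delle curve poligonali, e sopra un complemento al teorema di
esistenza di Riemann},
Math. Ann. 100 (1928), 537--551.

\bibitem{Sernesi} E.~Sernesi,
\emph{On the existence of certain families of curves},
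Invent. Math. 75 (1984), 25--57.

\bibitem{Wood} M.~M.~Wood,
\emph{Parametrization of ideal classes in rings associated to binary forms},
J. Reine Angew. Math. 689 (2014), 169--199.

\end{thebibliography}
\end{document}
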